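\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Rays}{\mathbb{S}}
\newcommand{\SL}{\mathrm{SL}_2(\Z)}
\newcommand{\calC}{\mathscr{C}}
\newcommand{\calD}{\mathscr{D}}
\newcommand{\res}{\upharpoonright}
\newcommand{\spec}{\operatorname{sp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}

\begin{document}

\begin{abstract}
We show that the first-order theory of the countable Borel equivalence
relations under Borel reducibility is computably isomorphic to true
second-order arithmetic. The same holds for treeable relations, and for
measure reducibility. For arbitrary Borel or analytic equivalence relations,
the theory of Borel reducibility is undecidable, and is computably isomorphic
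to true second-order arithmetic once disjoint sums are added to the language.
Along the way, we find an interval of the hierarchy isomorphic to the power
set of $\N$, and show that the countable relations do not form a lattice.
\end{abstract}

\title{The first-order theory of Borel reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\part*{Introduction}

Borel reducibility ranks classification problems by their difficulty, and a
basic aim of the subject is to understand the resulting partial order. Among
Borel equivalence relations, this order begins with a chain, consisting of the
equality relations followed by the relation $\mathbb{E}_0$ of eventual
agreement on $2^\N$ \cite{Silver, HKL}. Most of what is known about its global
structure beyond this chain is of one of two kinds.

Results of the first kind say that complicated orders embed into it. This was
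shown for Borel equivalence relations in \cite{LV} and for countable ones in
\cite{AK}. Large antichains of treeable relations were found in \cite{Hjorth}.
Conley and Miller \cite{CM} then derived such phenomena from an elementary
rigidity property of the action of $\SL$ on $\T^2$, and located them near the
base of the hierarchy under measure reducibility.

Results of the second kind say that the order obeys laws. The countable
relations form a cardinal algebra \cite{KM}, so that increasing sequences have
least upper bounds and interpolation holds. They also contain a large
distributive sublattice \cite{CK}.

It is natural to ask whether the laws of this order can be described in full,
or more precisely, how complicated its first-order theory is. For the Turing
degrees, this question was answered by Simpson \cite{Simpson}, and for a number
of related structures by Nerode and Shore \cite{NS}. For equivalence relations
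on $\N$ under computable reducibility, it was answered in \cite{ABS}. Selivanov
\cite{Selivanov} proved undecidability for continuous reducibility of
equivalence relations, and noted that the problem remained open for Borel
reducibility. The main goal of this paper is to show that this theory is
undecidable as well, and that for countable relations it is as complicated as
it could possibly be.

Embedding theorems do not suffice here, as they yield only existential
sentences. One needs to know \emph{all} relations lying between two given
ones. The difficulty is that our means of distinguishing countable relations
are measure-theoretic, whereas Borel reducibility is sensitive to null sets.

We use two devices. The first is to place the restrictions of our relations to
all null sets into a single relation $D$. Rigidity ensures that $D$ does not
capture the relations themselves, and above $D$, statements that hold almost
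everywhere become exact. The second is to join two such relations within an
ergodic treeable one, every conull subset of which contains both. The order can
detect that such a pair cannot be pulled apart, and this allows us to code
graphs.

\section*{Basic notions}

All equivalence relations in this paper are analytic equivalence relations on
standard Borel spaces. We call such a relation \emph{countable} if it is Borel
and its classes are countable. A countable relation is \emph{treeable} if its
classes are the components of an acyclic Borel graph, and \emph{hyperfinite} if
it is an increasing union of a sequence of Borel equivalence relations with
finite classes.

Suppose that $E$ and $F$ are equivalence relations on $X$ and $Y$. A function
$\phi \colon X \to Y$ is a \emph{homomorphism} if $x \mathrel{E} x' \implies
\phi(x) \mathrel{F} \phi(x')$, and a \emph{reduction} if the converse also
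holds. We write $E \le_B F$ if there is a Borel reduction. Given a Borel
probability measure $\mu$ on $X$, we say that $E$ is \emph{$\mu$-reducible} to
$F$ if $E \res C \le_B F$ for some $\mu$-conull Borel set $C$. As in \cite{CM},
we say that $E$ is \emph{measure reducible} to $F$, and write $E \le_M F$, if
this holds for every $\mu$.

Throughout, the symbol $\le$ between equivalence relations stands for either
$\le_B$ or $\le_M$, the choice being fixed within each statement.

The \emph{sum} $\bigoplus_{z \in Z} E_z$ of a countable family of equivalence
relations, or of a Borel family of countable relations, is the relation on the
disjoint union of their domains which is $E_z$ on the $z$th piece and relates
no points of distinct pieces. We use $\aleph_0 \cdot E$ to denote the sum of
countably infinitely many copies of $E$.

We say that a class $\calC$ of equivalence relations is \emph{rich} if it
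contains the treeable countable relations, and is closed under countable sums
and restrictions to Borel sets. The classes of countable, Borel, and analytic
relations are rich, as is the class of treeable countable relations
\cite[Proposition 3.3]{JKL}. We use $\calD(\calC, \le)$ to denote the partial
order of \emph{degrees}, that is, of members of $\calC$ modulo bi-reducibility.

\section*{Theories}

\emph{True second-order arithmetic} is the theory of $(\N, +, \times)$ in which
one can also quantify over all subsets of $\N$. Two theories are
\emph{computably isomorphic} if a computable bijection between their sets of
sentences carries one onto the other.

\begin{introtheorem} \label{intro:main}
Suppose that $\calC$ is the class of countable Borel equivalence relations or
the class of treeable countable Borel equivalence relations, and that $\le$ is
Borel or measure reducibility. Then the first-order theory of
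$\calD(\calC, \le)$ is computably isomorphic to true second-order arithmetic.
\end{introtheorem}

It follows that the usual axioms of set theory, if consistent, do not determine
the elementary properties of these orders.

\begin{introtheorem} \label{intro:independence}
Suppose that $\calC$ and $\le$ are as in Theorem \ref{intro:main}. Then there
is a sentence in the language of partial orders which, provably in
$\mathsf{ZFC}$, holds in $\calD(\calC, \le)$ if and only if every real is
constructible.
\end{introtheorem}

Our coding is not disturbed by the presence of more complicated relations, so
we also obtain the following.

\begin{introtheorem} \label{intro:general}
Suppose that $\calC$ is a rich class. Then $\calD(\calC, \le)$ interprets the
standard model of second-order arithmetic with parameters, and its first-order
theory (without parameters) is undecidable. If $\calC$ is the class of Borel or
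of analytic equivalence relations, then the first-order theory of
$\calD(\calC, \le_B)$ with the operation $\oplus$ is computably isomorphic to
true second-order arithmetic.
\end{introtheorem}

We do not compute the exact degree of the theory of the order alone for these
last two classes. Our elimination of the parameters in Theorem \ref{intro:main}
rests on a theorem of \cite{KM} that is not available in that generality.

\section*{Intervals}

The first step is the exact computation of an interval.

\begin{introtheorem} \label{intro:interval}
There are treeable countable Borel equivalence relations $D_S$, for
$S \subseteq \N$, such that:
\begin{enumerate}
\item For all $S, S' \subseteq \N$, we have $D_S \le D_{S'} \iff S \subseteq S'$.
\item Every analytic equivalence relation $G$ with $D_\emptyset \le G \le D_\N$
is bi-reducible under $\le$ with some $D_S$.
\end{enumerate}
\end{introtheorem}

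We make no claim about the size of $D_\emptyset$. In particular, our arguments
neither use nor address the existence of successors of $\mathbb{E}_0$, a
question raised in \cite{CM}.

\section*{Meets and joins}

The existence of meets was considered in \cite{KM}, and many incomparable pairs
of countable relations with meets and joins were found in \cite{CK}. Our tools
also show that such bounds need not exist.

\begin{introtheorem} \label{intro:lattice}
There are two treeable countable Borel equivalence relations that have neither
a greatest lower bound nor a least upper bound under Borel reducibility,
whether among the countable relations or among the treeable ones.
\end{introtheorem}

\part{Preliminaries}

Our reference for descriptive set theory is \cite{Kechris}. We collect here the
other known facts that we need.

\section{Reductions}

We use the following consequences of the Lusin--Novikov theorem
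\cite[18.10]{Kechris} without comment. If $E$ is countable and $B$ is Borel,
then the $E$-saturation $[B]_E$ is Borel and $E \res [B]_E \le_B E \res B$. A
countable-to-one Borel function has Borel range and a Borel right inverse, and
its domain is a countable union of Borel sets on which it is injective. In
particular, if $\phi$ is a Borel reduction of a countable relation $E$ to a
countable relation $F$, then $E$ is Borel bi-reducible with the restriction of
$F$ to the saturation of the range of $\phi$.

\begin{proposition} \label{prop:ergodic}
Suppose that $E$ is a countable relation and $\mu$ is an $E$-ergodic
$E$-invariant Borel probability measure.
\begin{enumerate}
\item If $E \res B \le_B F$ for some $\mu$-positive Borel set $B$, then $E$ is
$\mu$-reducible to $F$.
\item Every Borel reduction of a $\mu$-conull restriction of $E$ to a sum sends
almost all points into a single summand.
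\item If $E$ is $\mu$-reducible to $F$ and $F \le_M G$, then $E$ is
$\mu$-reducible to $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), note that $[B]_E$ is conull. For (2), note that the index of the
summand is an invariant Borel function. For (3), apply the definition of
$F \le_M G$ to the push-forward of $\mu$.
\end{proof}

\begin{theorem}[Kechris--Macdonald, Tarski] \label{thm:KM}
Suppose that $F$ and $E_0, E_1, \ldots$ are countable relations and
$\bigoplus_{k \le n} E_k \le_B F$ for all $n \in \N$. Then
$\bigoplus_{k \in \N} E_k \le_B F$.
\end{theorem}

\begin{proof}
By \cite{KM}, the Borel degrees of countable relations form a cardinal algebra
under countable sums, whose order is Borel reducibility. In a cardinal algebra,
every infinite sum is the least upper bound of its partial sums
\cite[Theorem 2.21]{Tarski}.
\end{proof}

\section{Hyperfiniteness}

\begin{proposition} \label{prop:pullback}
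Suppose that $E$ is a countable relation on $X$, $F$ is hyperfinite, $\pi$ is a
Borel homomorphism from $E$ to $F$, and $X$ is a countable union of Borel sets
$B$ such that $\pi$ is injective on every class of $E \res B$. Then $E$ is
hyperfinite.
\end{proposition}

\begin{proof}
If $(F_n)_{n \in \N}$ witnesses that $F$ is hyperfinite, then the relations
$(E \res B) \cap (\pi \times \pi)^{-1}(F_n)$ witness that $E \res B$ is
hyperfinite. The Borel sets on which $E$ is hyperfinite are closed under
countable unions \cite[Proposition 5.2]{DJK}.
\end{proof}

\begin{proposition} \label{prop:cost}
Suppose that $E$ is a hyperfinite relation on $X$, $\mu$ is a finite
$E$-invariant Borel measure, and $G \subseteq E$ is an acyclic Borel graph.
Then $\int \deg_G \, d\mu \le 2\mu(X)$.
\end{proposition}

\begin{proof}
Suppose that $(E_n)_{n \in \N}$ witnesses hyperfiniteness. On each $E_n$-class,
the graph $G \cap E_n$ is a finite forest, so its average degree is less than
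two. Invariance yields $\int \deg_{G \cap E_n} d\mu \le 2\mu(X)$, and the
monotone convergence theorem applies.
\end{proof}

\section{The torus}

Set $\T = \R / \Z$. From now on, $\mu$ denotes the Haar probability measure on
$\T^2$. Let $\Rays$ denote the space of rays in $\R^2$ issuing from the origin.
The group $\SL$ acts on both $\T^2$ and $\Rays$. The following is a special
case of the productive hyperfiniteness of the latter action, established in
\cite[Part 2]{CM}.

\begin{theorem}[Conley--Miller] \label{thm:CM}
The orbit equivalence relation of the diagonal action of $\SL$ on
$\Rays \times \T^2$ is hyperfinite.
\end{theorem}

\begin{proposition} \label{prop:torus}
The action of $\SL$ on $\T^2$ preserves $\mu$ and is free on a conull set.
Every non-abelian free subgroup acts ergodically.
\end{proposition}

\begin{proof}
Automorphisms of a compact group preserve its Haar measure, and the fixed
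points of a non-identity matrix form a proper closed subgroup of $\T^2$, which
is null. The stabilizer of a non-trivial character of $\T^2$ is cyclic, so its
orbit under a non-abelian free subgroup is infinite. The corresponding Fourier
coefficient of an invariant function in $L^2(\mu)$ must therefore vanish.
\end{proof}

\part{Tools}

In \S\ref{extension}, we extend the action of a free subgroup of $\SL$ on
$\T^2$ by a circle. In \S\ref{rigidity}, we show that there are few
homomorphisms into this extension. In \S\ref{independence}, we use this to find
the relations from which our codes are built. In \S\ref{joins}, we establish
two general facts about sums.

\section{A circle extension} \label{extension}

Fix a subgroup $\Gamma$ of $\SL$ freely generated by matrices $\gamma_{n,i}$,
for $n, i \in \N$. For $n \in \N$ and $t \in 2^\N$, define
\begin{gather*}
\Lambda_n = \langle \gamma_{n,0}, \gamma_{n,1} \rangle, \qquad
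\Gamma_n = \langle \gamma_{n,i} \mid i \in \N \rangle, \\
\Gamma_{n,t} = \langle \Lambda_n \cup \{ \gamma_{n,i+2} \mid t(i) = 1 \} \rangle.
\end{gather*}
Let $X_0$ be the conull set of points of $\T^2$ whose stabilizers in $\Gamma$
are trivial. We use $E_\Delta^Y$ to denote the orbit equivalence relation of an
action of $\Delta$ on $Y$. Free Borel actions of free groups induce treeable
relations, as witnessed by their Schreier graphs.

By Mycielski's theorem \cite[19.1]{Kechris}, there is a perfect subset of $\T$
that is linearly independent over $\Z$. Fix a Borel injection
$(n, x) \mapsto f_n(x)$ of $\N \times \T^2$ into this set. The formula
\[
\gamma \cdot (x, z) = (\gamma \cdot x, \ z + f_n(\gamma \cdot x) - f_n(x))
\qquad (\gamma \in \Gamma_n)
\]
defines a Borel action of each $\Gamma_n$ on $X_0 \times \T$, and therefore an
action of their free product $\Gamma$. This action is free, preserves the Haar
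measure $\nu$ of $\T^2 \times \T$, and commutes with the \emph{rotations}
$(x, z) \mapsto (x, z + w)$.

For $n \in \N$ and $z \in \T$, define $\sigma_{n,z}(x) = (x, z + f_n(x))$. This
map is $\Gamma_n$-equivariant.

\begin{proposition} \label{prop:sections}
Suppose that $\Delta$ is a subgroup of $\Gamma$, $n \in \N$, and $z \in \T$.
Then $\sigma_{n,z}$ is a reduction of $E_{\Delta \cap \Gamma_n}^{X_0}$ to
$E_\Delta^{X_0 \times \T}$.
\end{proposition}

\begin{proof}
It is enough to show that if $\gamma \in \Gamma$ and
$\gamma \cdot \sigma_{n,z}(x_0)$ is in the range of $\sigma_{n,z}$, then
$\gamma \in \Gamma_n$. Suppose not, and write
$\gamma = \delta_k \cdots \delta_1$, where
$\delta_j \in \Gamma_{n_j} \setminus \{1\}$ and consecutive indices $n_j$ are
distinct. By equivariance, we can assume that $n_1 \neq n$. Set
$x_j = \delta_j \cdot x_{j-1}$ for $1 \le j \le k$. Then
\[
f_n(x_0) + \sum_{j = 1}^k \bigl( f_{n_j}(x_j) - f_{n_j}(x_{j-1}) \bigr)
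- f_n(x_k) = 0.
\]
The points $x_0, \ldots, x_k$ are distinct by freeness, so $f_{n_1}(x_0)$ occurs
exactly once in this equation. This contradicts linear independence.
\end{proof}

\begin{proposition} \label{prop:mixing}
Suppose that $m, n \in \N$ are distinct. Then the group generated by
$\Lambda_m \cup \Lambda_n$ acts ergodically with respect to $\nu$.
\end{proposition}

\begin{proof}
Suppose that $h \in L^2(\nu)$ is invariant, and for $k \in \Z$, set
$h_k(x) = \int h(x, z) e^{-2\pi i k z} \, dz$. The function
\[
h_k(x) e^{2\pi i k f_n(x)} = \int h(\sigma_{n,z}(x)) e^{-2\pi i k z} \, dz
\]
is $\Lambda_n$-invariant, and therefore constant almost everywhere. The same
holds with $m$ in place of $n$. So if $h_k$ does not vanish almost everywhere,
then $k(f_m - f_n)$ is constant almost everywhere, in which case linear
independence forces $k = 0$. As $h_0$ is constant, so too is $h$.
\end{proof}

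\section{Rigidity} \label{rigidity}

The arguments of this section adapt the proofs of projective rigidity and
projective separability in \cite{CM}. Those results do not apply directly, as
the projection from $X_0 \times \T$ to $X_0$ is not countable-to-one.

We say that a Borel function
$\phi = (\phi_1, \phi_2) \colon C \to X_0 \times \T$ is \emph{$n$-admissible}
if $C \subseteq X_0$ is a $\Gamma$-invariant $\mu$-conull Borel set and $\phi$
is a countable-to-one homomorphism from $E_{\Lambda_n}^C$ to
$E_\Gamma^{X_0 \times \T}$. Let $\tilde\phi \colon C \to [0, 1)^2$ be the lift
of $\phi_1$. For $i < 2$ and $x \in C$, there is a unique affine map
$\alpha_\phi^i(x) \in \Z^2 \rtimes \Gamma$ sending $\tilde\phi(x)$ to
$\tilde\phi(\gamma_{n,i} \cdot x)$. Define a pseudo-metric on the
$n$-admissible functions by
\[
d_n(\phi, \psi) = \sum_{i < 2}
\mu(\{ x \mid \alpha_\phi^i(x) \neq \alpha_\psi^i(x) \}).
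\]
As the group $\Z^2 \rtimes \Gamma$ is countable and the measure algebra of
$\mu$ is separable, this pseudo-metric is separable.

\begin{proposition} \label{prop:inequality}
Suppose that $\phi$ and $\psi$ are $n$-admissible. Then
$\mu(\{ x \mid \phi_1(x) \neq \psi_1(x) \}) \le d_n(\phi, \psi)$.
\end{proposition}

\begin{proof}
We can assume that $\phi$ and $\psi$ have the same domain. Let $U$ be the set
on which $\tilde\phi$ and $\tilde\psi$ differ, and set
$U_i = \{ x \in U \mid \alpha_\phi^i(x) = \alpha_\psi^i(x) \}$. Note that
$\gamma_{n,i} \cdot U_i \subseteq U$. Let $G$ be the graph on $U$ that joins
$x$ to $\gamma_{n,i} \cdot x$ for all $i < 2$ and $x \in U_i$, and let $E$ be
the equivalence relation that it generates. As $\Lambda_n$ acts freely, $G$ is
acyclic.

\begin{lemma}
The relation $E$ is hyperfinite.
\end{lemma}

\begin{proof}
Define $\pi \colon U \to \Rays \times \T^2$ by letting $\pi(x)$ consist of the
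ray through $\tilde\phi(x) - \tilde\psi(x)$ and the point $\phi_1(x)$. If
$x \in U_i$ and $\gamma$ is the linear part of $\alpha_\phi^i(x)$, then
$\pi(\gamma_{n,i} \cdot x) = \gamma \cdot \pi(x)$. So $\pi$ is a homomorphism
from $E$ to the hyperfinite relation of Theorem \ref{thm:CM}.

Suppose that $x \mathrel{E} y$ and $\pi(x) = \pi(y)$. Then
$\phi(y) = \gamma \cdot \phi(x)$ for some $\gamma \in \Gamma$ that fixes
$\phi_1(x)$, so $\gamma = 1$ and $\phi(x) = \phi(y)$. As $U$ is a countable
union of Borel sets on which $\phi$ is injective, Proposition
\ref{prop:pullback} applies.
\end{proof}

Proposition \ref{prop:cost} now gives
\[
2\mu(U) - d_n(\phi, \psi) \le \mu(U_0) + \mu(U_1)
= \frac{1}{2} \int_U \deg_G \, d\mu \le \mu(U),
\]
from which the proposition follows.
\end{proof}

\begin{proposition} \label{prop:family}
Suppose that $n \in \N$. Then there is a countable set $\Phi_n$ of
$n$-admissible functions such that every $n$-admissible function agrees, on a
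$\mu$-positive Borel set, with a member of $\Phi_n$ followed by a rotation.
\end{proposition}

\begin{proof}
Let $\Phi_n$ be a countable $d_n$-dense set. Given an $n$-admissible function
$\psi$, fix $\phi \in \Phi_n$ with $d_n(\phi, \psi) < 1$. By Proposition
\ref{prop:inequality}, the set $W$ on which $\phi_1$ and $\psi_1$ agree is
$\mu$-positive. Suppose that $x, y \in W$ lie in the same $\Lambda_n$-orbit. The
unique $\gamma \in \Gamma$ sending $\phi_1(x)$ to $\phi_1(y)$ must send
$\phi(x)$ to $\phi(y)$ and $\psi(x)$ to $\psi(y)$. As $\gamma$ commutes with
rotations, it follows that $\psi_2(x) - \phi_2(x) = \psi_2(y) - \phi_2(y)$. The
ergodicity of $\Lambda_n$ therefore ensures that $\psi_2 - \phi_2$ is constant
almost everywhere on $W$.
\end{proof}

We draw two conclusions. The first is that, after discarding a null set, our
relations have no null copies of themselves.

\begin{proposition} \label{prop:X}
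There is a $\Gamma$-invariant $\mu$-conull Borel set $X \subseteq X_0$ such
that for all $n \in \N$ and $t \in 2^\N$, every Borel reduction of a
$\mu$-conull restriction of $E_{\Gamma_{n,t}}^X$ to $E_{\Gamma_{n,t}}^X$ has
$\mu$-positive range.
\end{proposition}

\begin{proof}
For each $\phi \in \bigcup_n \Phi_n$, fix a $\mu$-null Borel set $N_\phi$ off
of which $(\phi_1)_* \mu$ is absolutely continuous with respect to $\mu$. Let
$X$ be the result of removing the $\Gamma$-saturations of these sets from
$X_0$.

Suppose that $\psi$ is a reduction as in the statement. We can assume that its
domain is $\Gamma$-invariant, in which case $\sigma_{n,0} \circ \psi$ is
$n$-admissible. Then $\psi$ agrees with $\phi_1$ on a $\mu$-positive set, for
some $\phi \in \Phi_n$. The range of $\psi$ is therefore
$((\phi_1)_* \mu)$-positive. As it is disjoint from $N_\phi$, it is
$\mu$-positive.
\end{proof}

Fix such a set $X$, and define $E_{n,t} = E_{\Gamma_{n,t}}^X$ and
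$Y = X \times \T$.

\begin{proposition} \label{prop:countable}
Suppose that $\Delta$ is a subgroup of $\Gamma$ and $n \in \N$. Then there are
only countably many $t \in 2^\N$ for which $E_{n,t}$ is $\mu$-reducible to
$E_\Delta^Y$.
\end{proposition}

\begin{proof}
For each such $t$, fix a reduction $\psi_t$ defined on a $\Gamma$-invariant
conull Borel set. It is $n$-admissible, so it agrees with a rotation of a
member of $\Phi_n$ on a $\mu$-positive Borel set $W_t$. If there are
uncountably many such $t$, then there are distinct $t$ and $u$ for which the
member of $\Phi_n$ is the same and the set $W = W_t \cap W_u$ is
$\mu$-positive. As rotations are automorphisms of $E_\Delta^Y$, it follows that
$E_{n,t} \res W = E_{n,u} \res W$.

We can assume that there exists $\gamma \in \Gamma_{n,t} \setminus \Gamma_{n,u}$.
As the $\Lambda_n$-saturation of $W$ is conull, there exist $x \in W$ and
$\lambda \in \Lambda_n$ such that $\lambda\gamma \cdot x \in W$. Freeness then
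implies that $\lambda\gamma \in \Gamma_{n,u}$, a contradiction.
\end{proof}

\section{Independence} \label{independence}

In order to choose the parameters $t$ generically, we need a bound on
complexity. We view subgroups of $\Gamma$ as points of $2^\Gamma$.

\begin{proposition} \label{prop:analytic}
Suppose that $n \in \N$. Then the set of pairs $(t, \Delta)$ for which
$E_{n,t}$ is $\mu$-reducible to $E_\Delta^Y$ is analytic.
\end{proposition}

\begin{proof}
We claim that $(t, \Delta)$ is in this set if and only if there is a compact
subset of $\T^2 \times (\T^2 \times \T)$ which is the graph of an injection
$q \colon K \to \T^2 \times \T$, where $\mu(K) > 0$ and almost every $x \in K$
satisfies
\[
x \in X, \qquad q(x) \in Y, \qquad
q(K \cap (\Gamma_{n,t} \cdot x)) = q(K) \cap (\Delta \cdot q(x)).
\]
Indeed, a Borel reduction on a conull set is countable-to-one, so by Lusin's
theorem \cite[17.12]{Kechris}, it is continuous and injective on a compact set
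of positive measure. Conversely, any such $q$ is a reduction on the set of $x$
satisfying the displayed conditions, so Proposition \ref{prop:ergodic} applies.
The displayed conditions are Borel in $t$, $\Delta$, $x$, and the compact set.
The remaining conditions are therefore Borel in $t$, $\Delta$, and the compact
set \cite[17.25]{Kechris}.
\end{proof}

The following summarizes all that our coding requires of the construction. Let
$[\N]^2$ denote the family of two-element subsets of $\N$.

\begin{theorem} \label{thm:configuration}
There are relations $E_n$ on $X$, for $n \in \N$, and $F_e$ on $Y$, for
$e \in [\N]^2$, induced by free Borel actions of free groups that are
measure-preserving and ergodic with respect to $\mu$ and $\nu$, such that:
\begin{enumerate}
\item The relation $E_n$ is not $\mu$-reducible to its restriction to a
$\mu$-null Borel set.
\item If $m \neq n$, then $E_n$ is not $\mu$-reducible to $E_m$.
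\item If $n \notin e$, then $E_n$ is not $\mu$-reducible to $F_e$.
\item If $n \in e$, then $E_n$ is $\mu$-reducible to $F_e \res C$ for every
$\nu$-conull Borel set $C \subseteq Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given $(t_n)_{n \in \N} \in (2^\N)^\N$, let $\Delta_e$ be the group generated
by $\bigcup_{n \in e} \Gamma_{n,t_n}$, and set $E_n = E_{n,t_n}$ and
$F_e = E_{\Delta_e}^Y$. Ergodicity follows from Propositions \ref{prop:torus}
and \ref{prop:mixing}, and (1) follows from Proposition \ref{prop:X}.

If $n \notin e$, then $\Delta_e$ does not depend on $t_n$. So by Propositions
\ref{prop:countable} and \ref{prop:analytic}, the set of sequences for which
$E_n$ is $\mu$-reducible to $F_e$ is analytic, and its sections in the $n$th
coordinate are countable. It is therefore meager, by the Kuratowski--Ulam
theorem \cite[8.41]{Kechris}. Fix a sequence outside of all of these sets, so
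that (3) holds.

If $n \in e$, then $\Delta_e \cap \Gamma_n = \Gamma_{n,t_n}$, so each
$\sigma_{n,z}$ is a reduction of $E_n$ to $F_e$, by Proposition
\ref{prop:sections}. As the map $(x, z) \mapsto \sigma_{n,z}(x)$ preserves
$\nu$, Fubini's theorem ensures that if $C$ is $\nu$-conull, then
$\sigma_{n,z}^{-1}(C)$ is $\mu$-conull for some $z$. This gives (4). Finally,
(2) follows from (3), since $E_m \le_B F_e$ for any $e$ that contains $m$ but
not $n$.
\end{proof}

\begin{proposition} \label{prop:perfect}
There is a non-empty perfect set $Q \subseteq 2^\N$ such that $E_{0,t}$ is not
$\mu$-reducible to $E_{0,u}$ for any distinct $t, u \in Q$.
\end{proposition}

\begin{proof}
As above, the set of pairs $(t, u)$ for which $E_{0,t}$ is $\mu$-reducible to
$E_{\Gamma_{0,u}}^Y$ is meager. Since $E_{0,u} \le_B E_{\Gamma_{0,u}}^Y$,
Mycielski's theorem yields the desired set.
\end{proof}

\section{Sums} \label{joins}

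We begin by noting that two reductions into the same relation can be made
disjoint, at the cost of a part on which the first relation reduces to the
second.

\begin{proposition} \label{prop:overlap}
Suppose that $E$ and $F$ are countable relations, $K$ is an analytic
equivalence relation, and $\phi$ and $\psi$ are Borel reductions of $E$ and $F$
to $K$. Then there is an $E$-invariant Borel set $B$ such that
$E \res B \le_B F$, and $\phi(x)$ is not $K$-related to any point in the range
of $\psi$ when $x \notin B$.
\end{proposition}

\begin{proof}
The analytic set $R = \{ (x, y) \mid \phi(x) \mathrel{K} \psi(y) \}$ satisfies
\[
\forall (x, y), (x', y') \in R \ (x \mathrel{E} x' \iff y \mathrel{F} y').
\]
This property is $\mathbf{\Pi}^1_1$ on $\mathbf{\Sigma}^1_1$, so the first
reflection theorem \cite[35.10]{Kechris} yields a Borel set $R' \supseteq R$
that also satisfies it. Each vertical section of $R'$ lies within an $F$-class.
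The first projection of $R'$ is therefore Borel, and $R'$ has a Borel
uniformization, which is necessarily a reduction. Let $B$ be the $E$-saturation
of this projection.
\end{proof}

\begin{proposition} \label{prop:join}
Suppose that $G_0$ and $G_1$ are countable relations with
$\aleph_0 \cdot G_0 \le_B G_0$, and $K$ is an analytic equivalence relation
with $G_0, G_1 \le K$. Then $G_0 \oplus G_1 \le K$.
\end{proposition}

\begin{proof}
Let $Z_i$ be the domain of $G_i$, and let $\mathscr{I}$ be the family of
$G_1$-invariant Borel sets $B$ for which $G_1 \res B \le_B G_0$. Our assumption
on $G_0$ ensures that $\mathscr{I}$ is closed under countable unions. It also
ensures that for each $B \in \mathscr{I}$, there is a Borel reduction $\pi_B$
of $G_0 \oplus G_1$ to itself that is the identity on $Z_1 \setminus B$ and
sends all other points into $Z_0$.

In the case of Borel reducibility, Proposition \ref{prop:overlap} yields
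$B \in \mathscr{I}$ such that $G_0 \oplus (G_1 \res (Z_1 \setminus B)) \le_B K$,
and we need only compose with $\pi_B$.

In the case of measure reducibility, suppose that $\theta$ is a Borel
probability measure on $Z_0 \sqcup Z_1$. Fix $B \in \mathscr{I}$ of maximal
$\theta$-measure, and set $\theta' = (\pi_B)_* \theta$, noting that $\theta$ and
$\theta'$ agree on $Z_1 \setminus B$. Fix Borel sets $C_0 \subseteq Z_0$ and
$C_1 \subseteq Z_1 \setminus B$, whose union is $\theta'$-conull, such that
$G_i \res C_i \le_B K$ for both $i$. Proposition \ref{prop:overlap} yields a
Borel set $B' \subseteq C_1$, whose saturation is in $\mathscr{I}$, such that
\[
(G_0 \res C_0) \oplus (G_1 \res (C_1 \setminus B')) \le_B K.
\]
The maximality of $B$ ensures that $\theta'(B') = 0$. Composing with $\pi_B$,
we see that $G_0 \oplus G_1$ is $\theta$-reducible to $K$.
\end{proof}

For Borel reducibility, the next fact amounts to the existence of least upper
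bounds of increasing sequences, due to Kechris and Macdonald. We state it in a
form that also holds for measure reducibility.

\begin{proposition} \label{prop:limit}
Suppose that $G_k$ and $K_k$ are countable relations such that
$G_k \le G_{k+1}$ and $G_k \not\le K_k$, for all $k \in \N$. Then there is a
sum $L$ of countably many Borel restrictions of the relations $G_k$ such that:
\begin{enumerate}
\item For all $k \in \N$, we have $L \not\le K_k$.
\item If $K$ is countable and $G_k \le K$ for all $k \in \N$, then $L \le K$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the case of Borel reducibility, fix reductions $\pi_k$ of $G_k$ to
$G_{k+1}$. Set $L_0 = G_0$, and let $L_{k+1}$ be the restriction of $G_{k+1}$
to the complement of the saturation of the range of $\pi_k$. Then $G_k$ is
Borel bi-reducible with $\bigoplus_{j \le k} L_j$, so Theorem \ref{thm:KM}
ensures that $L = \bigoplus_k L_k$ is as desired.

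In the case of measure reducibility, fix probability measures $\theta_k$ for
which $G_k$ is not $\theta_k$-reducible to $K_k$. Set $\theta_0' = \theta_0$.
Given $\theta_k'$, fix a Borel reduction $\pi_k$ of a $\theta_k'$-conull
restriction of $G_k$ to $G_{k+1}$, and let $\theta_{k+1}'$ be the average of
$\theta_{k+1}$ and $(\pi_k)_* \theta_k'$. The set $C_k$ on which
$\pi_\ell \circ \cdots \circ \pi_k$ is defined for all $\ell \ge k$ is Borel and
$\theta_k'$-conull, and $\pi_k(C_k) \subseteq C_{k+1}$. We can therefore apply
the above construction to the relations $G_k \res C_k$, obtaining
$L = \bigoplus_k L_k$. Condition (1) holds because $C_k$ is $\theta_k$-conull
and $G_k \res C_k \le_B L$.

To see (2), suppose that $\theta$ is a Borel probability measure on the domain
of $L$. Each partial sum $\bigoplus_{j \le k} L_j$ is measure reducible to $K$,
so there is a single $\theta$-null Borel set off of which all of them are Borel
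reducible to $K$. Theorem \ref{thm:KM} then implies that $L$ is Borel reducible
to $K$ off of this set.
\end{proof}

\part{Applications}

In \S\ref{intervals}, we compute an interval. In \S\ref{graphs}, we show that
every graph on its atoms is definable from a parameter. In \S\ref{arithmetic},
we interpret arithmetic and eliminate the parameters. In \S\ref{bounds}, we
produce a pair of relations with neither a meet nor a join. Throughout, $E_n$
and $F_e$ are the relations given by Theorem \ref{thm:configuration}.

\section{Intervals} \label{intervals}

The \emph{spectrum} of an equivalence relation $G$ is the set
\[
\spec(G) = \{ n \in \N \mid E_n \text{ is $\mu$-reducible to } G \}.
\]
Proposition \ref{prop:ergodic} ensures that if $G \le G'$, then
$\spec(G) \subseteq \spec(G')$, and that the spectrum of a sum is the union of
the spectra of its summands. By Theorem \ref{thm:configuration}, we have
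$\spec(E_n) = \{ n \}$ and $\spec(F_e) = e$, while the restriction of any $E_n$
to a $\mu$-null Borel set has empty spectrum.

Code open subsets of $\T^2$ by subsets of a countable base, and let $Z$ be the
standard Borel space of codes for sequences $(U_k)_{k \in \N}$ of open sets with
$\mu(U_k) \le 2^{-k}$. For $z \in Z$, let $N_z$ be the $\Gamma$-saturation of
$X \cap \bigcap_k U_k$. Then $\{ (z, x) \mid x \in N_z \}$ is Borel, each $N_z$
is $\mu$-null, and every $\mu$-null subset of $X$ is contained in some $N_z$.
Define
\[
D = \aleph_0 \cdot \bigoplus_{(n, z) \in \N \times Z} (E_n \res N_z)
\qquad \text{and} \qquad
D_S = D \oplus \bigoplus_{n \in S} E_n,
\]
for $S \subseteq \N$. These relations are countable and treeable, and
$\spec(D_S) = S$. Moreover, the relation $D$ \emph{absorbs null sets}, in the
sense that the sum of $D$ with countably many restrictions of the relations
$E_n$ to $\mu$-null Borel sets is Borel reducible to $D$.

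\begin{proposition} \label{prop:lower}
Suppose that $G$ is an analytic equivalence relation, $D \le G$, and
$S \subseteq \N$. Then $D_S \le G \iff S \subseteq \spec(G)$.
\end{proposition}

\begin{proof}
The forward implication is clear, so suppose that $S \subseteq \spec(G)$.

\begin{lemma} \label{lem:disjoint}
Suppose that $A$ is a Borel set for which $D \res A \le_B G$. Then there are
$\Gamma$-invariant $\mu$-conull Borel sets $C_n \subseteq X$ such that
$(D \res A) \oplus \bigoplus_{n \in S} (E_n \res C_n) \le_B G$.
\end{lemma}

\begin{proof}
Fix a Borel reduction $\psi$ of $D \res A$ to $G$, as well as Borel reductions
$\phi_n$ of conull restrictions of $E_n$ to $G$, for $n \in S$. Apply
Proposition \ref{prop:overlap} to $\phi_n$ and $\psi$, and to $\phi_n$ and
$\phi_m$ for each $m \in S \setminus \{ n \}$. On each of the resulting sets,
$E_n$ is Borel reducible to $D$ or to some $E_m$ with $m \neq n$. As $n$ is not
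in the spectrum of any of these relations, the sets are $\mu$-null. Let $C_n$
be a $\Gamma$-invariant conull Borel subset of the domain of $\phi_n$ that
avoids them all. The sets $\psi(A)$ and $\phi_n(C_n)$ then have pairwise
disjoint $G$-saturations, so our maps combine to give the desired reduction.
\end{proof}

Given $\Gamma$-invariant $\mu$-conull Borel sets $B_n \subseteq X$ for
$n \in S$, absorption of null sets yields a Borel reduction $\pi$ of $D_S$ to
itself that is the identity on the copy of $B_n$ within the summand $E_n$, and
sends all other points into the summand $D$.

In the case of Borel reducibility, apply Lemma \ref{lem:disjoint} to the whole
domain of $D$, set $B_n = C_n$, and compose with $\pi$.

In the case of measure reducibility, suppose that $\theta$ is a Borel
probability measure on the domain of $D_S$. Choose $B_n$ so that $\theta$ is
absolutely continuous with respect to $\mu$ on the corresponding copy of $B_n$.
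Fix a Borel set $A$ such that $D \res A \le_B G$ and the rest of the summand
$D$ is $(\pi_* \theta)$-null. The reduction given by Lemma \ref{lem:disjoint}
is then defined $(\pi_* \theta)$-almost everywhere, so its composition with
$\pi$ shows that $D_S$ is $\theta$-reducible to $G$.
\end{proof}

\begin{proposition} \label{prop:upper}
Suppose that $G$ is an analytic equivalence relation and $G \le D_\N$. Then
$G \le D_{\spec(G)}$.
\end{proposition}

\begin{proof}
Suppose first that $\pi$ is a Borel reduction of $G$ to $D_\N$, and let
$A_n \subseteq X$ be the part of its range within the summand $E_n$. This set
is analytic, and therefore $\mu$-measurable. If it is $\mu$-positive, then the
Jankov--von Neumann theorem \cite[18.1]{Kechris} yields a Borel right inverse
of $\pi$ on a $\mu$-positive Borel subset of $A_n$. Such an inverse is a
reduction of a restriction of $E_n$ to $G$, so $n \in \spec(G)$. It follows
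that $A_n$ is contained in a $\mu$-null Borel set for all $n \notin \spec(G)$.
As $D$ absorbs null sets, we conclude that $G \le_B D_{\spec(G)}$.

For measure reducibility, apply this to conull restrictions of $G$, noting that
their spectra are contained in $\spec(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:interval}]
Condition (1) holds because $\spec(D_S) = S$, and condition (2) follows from
Propositions \ref{prop:lower} and \ref{prop:upper}.
\end{proof}

\section{Graphs} \label{graphs}

For each graph $H \subseteq [\N]^2$, define a treeable countable relation by
\[
P_H = \aleph_0 \cdot \Bigl( D \oplus \bigoplus_{e \in H} F_e \Bigr).
\]
Its spectrum is the set of vertices that lie on an edge of $H$.

\begin{theorem} \label{thm:graph}
Suppose that $\calC$ is a rich class, $H \subseteq [\N]^2$, and $m, n \in \N$
are distinct. Then the following are equivalent:
\begin{enumerate}
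\item The pair $\{ m, n \}$ is not in $H$.
\item There exist $G_0, G_1 \in \calC$ such that $D \le G_0, G_1$, while
$D_{\{m\}} \not\le G_0$ and $D_{\{n\}} \not\le G_1$, and $P_H$ is a least upper
bound of $G_0$ and $G_1$ in $\calC$.
\end{enumerate}
\end{theorem}

\begin{proof}
To see $(1) \implies (2)$, let $H_1$ be the set of edges of $H$ that contain
$m$, and set $H_0 = H \setminus H_1$ and $G_i = P_{H_i}$. Then
$m \notin \spec(G_0)$, and (1) ensures that $n \notin \spec(G_1)$. As $P_H$ is
Borel isomorphic to $G_0 \oplus G_1$, it is a least upper bound of $G_0$ and
$G_1$ by Proposition \ref{prop:join}.

To see $(2) \implies (1)$, suppose that the pair $e = \{ m, n \}$ is in $H$. As
$G_0 \oplus G_1$ is an upper bound of $G_0$ and $G_1$ in $\calC$, we have
$F_e \le P_H \le G_0 \oplus G_1$. The ergodicity of $F_e$ then yields $i < 2$
and a $\nu$-conull Borel set $C$ for which $F_e \res C \le_B G_i$. Part (4) of
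Theorem \ref{thm:configuration} implies that both $m$ and $n$ are in
$\spec(G_i)$. But then Proposition \ref{prop:lower} gives
$D_{\{m\}}, D_{\{n\}} \le G_i$, a contradiction.
\end{proof}

\section{Arithmetic} \label{arithmetic}

We now follow a strategy familiar from computability theory (see \cite{NS}). We
code structures by parameters, and then recognize the standard ones within the
order.

We first fix a graph in which arithmetic is definable. Begin with a vertex for
each natural number, and attach one leaf to each. For each triple with
$k_1 + k_2 = k_3$, add a new triangle with vertices $w_1, w_2, w_3$, join $w_i$
to $k_i$, and attach $i + 1$ leaves to $w_i$. Do the same for each triple with
$k_1 \times k_2 = k_3$, but with $i + 4$ leaves. The natural numbers are the
vertices adjacent to exactly one vertex of degree one, and the graphs of $+$
and $\times$ are likewise first-order definable. Fix these three formulas, as
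well as an isomorphic copy $H \subseteq [\N]^2$ of this graph.

Suppose that $\calC$ is a rich class and set $\calD = \calD(\calC, \le)$. A
\emph{code} is a triple $c = (d, v, p)$ of degrees for which the interval
$[d, v]$ is a Boolean algebra. The \emph{vertices} of $c$ are the atoms of this
algebra, and we use $a^-$ to denote the complement of $a$ within it. Distinct
vertices $a$ and $b$ are \emph{adjacent} if there do not exist $x, y \ge d$,
whose least upper bound is $p$, such that $a \not\le x$ and $b \not\le y$. Let
$M_c$ be the set of vertices, together with two ternary relations, that our
three formulas define in the resulting graph. The \emph{trace} of a degree
$x \in \calD$ is the set of vertices $a$ for which $x \not\le a^-$. All of these
notions are first-order definable in $\calD$, uniformly in $c$.

We say that $c$ is \emph{arithmetical} if the ternary relations of $M_c$ are
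the graphs of operations $+$ and $\times$ that have identities $0$ and $1$ and
satisfy the finitely many axioms of Robinson arithmetic, with $k + 1$ as the
successor of $k$. We say that such a code is \emph{inductive} if every trace
whose intersection with $M_c$ contains $0$ and is closed under successor
contains all of $M_c$. These too are first-order properties of $c$.

\begin{proposition} \label{prop:existence}
Suppose that $\calC$ is a rich class and $c$ consists of the degrees of $D$,
$D_\N$, and $P_H$. Then $c$ is a code, $M_c$ is isomorphic to
$(\N, +, \times)$, and every set of vertices is a trace. In particular, $c$ is
inductive.
\end{proposition}

\begin{proof}
By Theorem \ref{intro:interval}, the triple $c$ is a code whose vertices are
the degrees of the relations $D_{\{n\}}$, and the trace of $D_S$ consists of
those with $n \in S$. By Theorem \ref{thm:graph}, its adjacency relation is
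$H$.
\end{proof}

The next fact concerns arbitrary codes, which need not have anything to do with
our construction.

\begin{proposition} \label{prop:correctness}
Suppose that $\calC$ is a rich class of countable relations and $c$ is a code.
Then every countable set of vertices of $c$ is a trace. Consequently, if $c$ is
inductive, then $M_c$ is isomorphic to $(\N, +, \times)$ and each of its
subsets is a trace.
\end{proposition}

\begin{proof}
A finite set of vertices is the trace of its join in $[d, v]$. So suppose that
$S = \{ a_k \mid k \in \N \}$ is a set of vertices, and let $x_k$ be the join
of $a_0, \ldots, a_k$ in $[d, v]$. Then $x_k \le x_{k+1}$ and
$x_k \not\le a_k^-$, whereas $x_k \le b^-$ for every vertex $b \notin S$.
Proposition \ref{prop:limit} yields a degree $x \in \calD$ such that
$x \not\le a_k^-$ for all $k \in \N$ and $x \le b^-$ for every vertex
$b \notin S$. Its trace is $S$.

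If $c$ is inductive, then the countable set $\{ 0, 1, 1 + 1, \ldots \}$ is a
trace, and is therefore all of $M_c$. Robinson's axioms then ensure that $M_c$
is isomorphic to $(\N, +, \times)$. As $M_c$ is countable, its subsets are
traces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:main}]
Given a sentence $\tau$ of second-order arithmetic, let $\tau^*$ be the
first-order sentence asserting that there is an inductive code $c$ for which
$\tau$ holds in $M_c$, when set quantifiers range over the intersections of
traces with $M_c$. By Propositions \ref{prop:existence} and
\ref{prop:correctness}, the sentence $\tau$ is true if and only if $\tau^*$
holds in $\calD$.

Conversely, every standard Borel space is isomorphic to a Borel subset of
$2^\N$, and Borel sets, analytic sets, Borel functions, and Borel probability
measures on such spaces are coded by reals. Being an equivalence relation,
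countability, treeability, and both notions of reducibility are definable in
second-order arithmetic in terms of these codes. So every first-order sentence
about $\calD$ translates into an equivalent sentence of second-order
arithmetic.

Both translations are computable and can be taken to be injective. Myhill's
isomorphism theorem therefore ensures that the two theories are computably
isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:independence}]
The statement that every real is constructible is equivalent to a sentence
$\tau$ of second-order arithmetic, and we have proved the equivalence of $\tau$
with $\tau^*$ in $\mathsf{ZFC}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:general}]
The interpretation with parameters is given by Proposition
\ref{prop:existence}. The first-order sentences of arithmetic that hold in
$M_c$ for every arithmetical code $c$ form a deductively closed extension of
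Robinson arithmetic, which is consistent because there is such a code. Every
such extension is undecidable \cite{TMR}. As this one is computable from the
theory of $\calD$, the latter is undecidable as well.

Suppose now that $\calC$ is the class of Borel or of analytic equivalence
relations, that $\le$ is $\le_B$, and that $\oplus$ is in the language.
Redefine the trace of $x$ to be the set of vertices $a \le x$, and add the
following requirement to the definition of a code:
\begin{quote}
For every vertex $b$, there is a degree $y \ge b^-$ such that
$y \oplus y \le y$ and $b \not\le y$.
\end{quote}
Proposition \ref{prop:existence} remains true, the new requirement being
witnessed by the relations $\aleph_0 \cdot D_{\N \setminus \{n\}}$.

Note that $y \oplus y \le y$ implies $\aleph_0 \cdot y \le y$. Indeed, if
$\pi_0$ and $\pi_1$ are the two halves of a Borel reduction of $G \oplus G$ to
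$G$, then the maps $\pi_1^k \circ \pi_0$ combine to give a Borel reduction of
$\aleph_0 \cdot G$ to $G$.

Suppose that $S$ is a countable set of vertices of a code, and let $x$ be their
sum. If $b \notin S$ is a vertex and $y$ is as in the new requirement, then
$a \le b^- \le y$ for all $a \in S$. So $x \le \aleph_0 \cdot y \le y$, and
therefore $b \not\le x$. Thus the trace of $x$ is $S$. The conclusion of
Proposition \ref{prop:correctness} follows, and the proof of Theorem
\ref{intro:main} goes through as before.
\end{proof}

\section{Meets and joins} \label{bounds}

As in the complexity arguments of \cite{AK}, we now take sums indexed by trees.

\begin{proof}[Proof of Theorem \ref{intro:lattice}]
Fix a Borel injection $T \mapsto t(T)$ from the space of trees on $\N$ into the
set $Q$ of Proposition \ref{prop:perfect}, and set $R_T = E_{0,t(T)}$. Define
\[
G_0 = \bigoplus_T R_T \qquad \text{and} \qquad G_1 = \bigoplus_{(T, w)} R_T,
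\]
where the second sum is over the pairs for which $w$ is an infinite branch of
$T$. These relations are treeable, as are the bounds used below. By our choice
of $Q$ and Propositions \ref{prop:ergodic} and \ref{prop:X}, we have the
following.
\begin{enumerate}
\item[$(*)$] Every Borel reduction of a conull restriction of $R_T$ to a sum of
relations of the form $R_{T'}$ sends almost all points into a single copy of
$R_T$, in which its range is $\mu$-positive.
\end{enumerate}
For a set $B$ in the domain of $G_0$, let $B_T$ denote its part within the
summand $R_T$. It follows from $(*)$ that if $B$ is Borel,
$G_0 \res B \le_B G_1$, and $\mu(B_T) > 0$, then $T$ is ill-founded.

Suppose that $G_0$ and $G_1$ have a greatest lower bound. We can take it to be
$G_0 \res B$ for some invariant Borel set $B$. If $T$ is ill-founded, then
$R_T$ is a lower bound, so $R_T \le_B G_0 \res B$, and $\mu(B_T) > 0$ by $(*)$.
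The Borel set $\{ T \mid \mu(B_T) > 0 \}$ is therefore the set of ill-founded
trees. But the latter is not Borel \cite[27.1]{Kechris}.

Suppose now that $G_0$ and $G_1$ have a least upper bound $J$, and fix Borel
reductions $\pi_i$ of $G_i$ to $J$. Let $B$ be the preimage under $\pi_0$ of
the $J$-saturation of the range of $\pi_1$. Then $B$ is Borel and
$G_0 \res B \le_B G_1$, so the Borel set $A = \{ T \mid \mu(B_T) > 0 \}$
contains no well-founded tree.

\begin{lemma}
Suppose that $T$ has exactly one infinite branch. Then $T \in A$.
\end{lemma}

\begin{proof}
The relation $J' = G_1 \oplus \bigoplus_{T' \neq T} R_{T'}$ is an upper bound
of $G_0$ and $G_1$, and exactly one of its summands is a copy of $R_T$. Fix a
Borel reduction $\rho$ of $J$ to $J'$. If $B_T$ is null, then $(*)$ applies
both to the restriction of $\rho \circ \pi_0$ to $X \setminus B_T$ and to the
restriction of $\rho \circ \pi_1$ to the copy of $R_T$ in $G_1$. Their ranges
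meet the copy of $R_T$ in $J'$ in $\mu$-positive sets, and these sets have
disjoint saturations by the definition of $B$. This contradicts the ergodicity
of $R_T$.
\end{proof}

Every Borel set $C \subseteq 2^\N$ is the injective projection of a closed
subset of $2^\N \times \N^\N$ \cite[13.7]{Kechris}. So there is a continuous
function that sends points of $C$ to trees with exactly one infinite branch,
and all other points to well-founded trees. Every Borel subset of $2^\N$ is
therefore a continuous preimage of $A$, which contradicts the fact that the
Borel hierarchy does not collapse \cite[22.4]{Kechris}.
\end{proof}

\end{document}
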